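\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\sE{{\mathfrak E}}
\def\sH{{\mathfrak H}}
\def\sN{{\mathfrak N}}
\def\dA{{\mathbb A}}
\def\dB{{\mathbb B}}
\def\dC{{\mathbb C}}
\def\dD{{\mathbb D}}
\def\dR{{\mathbb R}}
\def\hR{{\widehat{\mathbb R}}}
\def\cmr{{\dC\setminus\dR}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Realization by bounded non-canonical systems]
{Realization of matrix-valued Herglotz-Nevanlinna functions
by bounded non-canonical systems}
\author{Claude}
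\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Belyi, Hassi, de~Snoo, and
Tsekanovski\u{\i} on the realization of matrix-valued
Herglotz-Nevanlinna functions by non-canonical impedance systems and
scattering $F_+$-systems. The system is obtained by integrating explicit
$2\times2$ matrices and adding an operator of finite rank. All operators
are bounded, and no earlier realization theorem or extension theory is
used. The proof also shows that the restriction on the linear term in the
scattering realization can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sE$ be a finite-dimensional Hilbert space. A matrix-valued
Herglotz-Nevanlinna function in $\sE$ is a holomorphic function $V(z)$ on
$\cmr$, whose values are operators in $\sE$, such that
$V(\bar z)=V(z)^*$ and $\IM V(z)\ge0$ for $z\in\dC_+$. By the classical
representation theorem (see \cite[Theorem~5.4]{GT}) these are precisely
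the functions
\begin{equation}\label{nev}
 V(z)=Q+Lz+\int_\dR\left(\frac1{t-z}-\frac t{1+t^2}\right)d\Sigma(t),
\end{equation}
where $Q=Q^*$, $L\ge0$, and $d\Sigma$ is a nonnegative matrix measure for
which $(1+t^2)^{-1}d\Sigma(t)$ is finite. The realization problem
\cite{HST4} asks for a conservative system whose transfer function is
$V(z)$ or a linear fractional transform of it.

The classical colligations of Brodski\u{\i} and Liv\v{s}ic \cite{Br}
realize the functions which are holomorphic and vanish at infinity. Belyi
and Tsekanovski\u{\i} \cite{BT} used rigged Hilbert spaces to treat
measures with unbounded support, assuming $L=0$ and a condition on $Q$.
Hassi, de~Snoo, and Tsekanovski\u{\i} \cite{HST2}, \cite{HST3} allowed
arbitrary $Q$ and $L$ for compactly supported measures, by means of
pencils $D-zF$ in which $F$ is an orthogonal projection. The two methods
were combined in \cite{BHST}; see also the monograph \cite{ABT}. It is
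shown in \cite[Theorem~3.5]{BHST} that every function \eqref{nev} is the
transfer function
\begin{equation}\label{imp}
 V(z)=K^*(\dD-zF_+)^{-1}K
\end{equation}
of an impedance system. The principal result of that paper,
\cite[Theorem~4.2]{BHST}, states that for invertible $L$ one has
\begin{equation}\label{scat}
 V(z)=i[W_\Theta(z)+I]^{-1}[W_\Theta(z)-I],
\end{equation}
where $W_\Theta$ is the transfer function of a scattering $F_+$-system.
The case $L=0$ is \cite[Theorem~4.1]{BHST}. The proof starts from the
realization theorem of \cite{BT} and couples the resulting system, in two
stages, with systems for the constant and the linear term. At each stage a
block system of equations is solved, and the theory of bi-extensions
\cite{TSh} is invoked for the unbounded main operator.

In the present paper \eqref{imp} and \eqref{scat} are derived directly
from \eqref{nev}, with the systems defined exactly as in \cite{BHST} and
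with arbitrary $L\ge0$. The point is that unbounded support does not call
for unbounded operators. A pencil of $2\times2$ matrices $d-zf$, with $f$
a projection of rank one, can have an arbitrarily large eigenvalue while
$d$ stays bounded. An integral of such pencils therefore produces the
integral in \eqref{nev}, and the linear term is just the contribution of
$t=\infty$. The constant $Q$ and the passage from \eqref{imp} to
\eqref{scat} are both handled by one formula for perturbations of finite
rank. The three spaces of the rigging coincide as sets, so that no
questions about domains arise. The supplementary results of \cite{BHST} on
commuting and on minimal realizations are not considered here.

Several ingredients are known. A $2\times2$ block for the linear term and
the choice $\dA=\dD+iKK^*$ of the main operator appear in \cite{BHST}.
Lemma~\ref{wood} is the Woodbury, or Aronszajn-Kre\u{\i}n, formula. The
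associated linear fractional transformations and the normalization at
$z=i$ are familiar from the Aronszajn-Donoghue theory, cf.\ \cite{GT}.
Assembling a function from one elementary block for each pole is the idea
of Foster's synthesis of electrical circuits.

Other classes of systems lead to other realizations. Ball and Staffans
\cite{BS} use conservative state space systems. Ball and
Kaliuzhnyi-Verbovetskyi \cite{BK} use Schur complements of pencils of
Bessmertny\u{\i} type, in several variables and with a possibly unbounded
constant coefficient. Schur complements of linear pencils also occur in
P\'alfia's representation of operator monotone functions \cite{P}.

\section{Some preliminaries}

First the terminology of \cite{BHST} is recalled. The bounded operators
from $\sH_1$ to $\sH_2$ are denoted by $[\sH_1,\sH_2]$. Let $A$ be a
closed symmetric operator in a Hilbert space $\sH$, not necessarily
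densely defined. Regarded as an operator from $\overline{\dom A}$ to
$\sH$, it has an adjoint $A^*$. Let $\sH_+=\dom A^*$ with the inner
product
\[
 (x,y)_+=(x,y)+(A^*x,A^*y),
\]
and let $\sH_-$ be its dual with respect to the inner product of $\sH$.
Then $\sH_+\subset\sH\subset\sH_-$ is the \emph{rigged Hilbert space} of
$A$.

The class $\Omega_A$ consists of the closed densely defined operators $T$
in $\sH$ which have $-i$ as a regular point and satisfy $T\cap T^*=A$ in
the sense of graphs. A \emph{$(*)$-extension} of such a $T$ is an operator
$\dA\in[\sH_+,\sH_-]$ with $T\subset\dA$ and $T^*\subset\dA^*$. A
\emph{self-adjoint bi-extension} of $A$ is an operator
$\dD=\dD^*\in[\sH_+,\sH_-]$ whose restriction to
$\{x\in\sH_+:\dD x\in\sH\}$ is a self-adjoint extension of $A$ in $\sH$. A
$(*)$-extension is \emph{correct} when $\dA_R=\frac12(\dA+\dA^*)$ is a
self-adjoint bi-extension of $A$.

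In the next two definitions $K\in[\sE,\sH_-]$ is injective, and $F_+$ is
an orthogonal projection both in $\sH$ and in $\sH_+$. For
$\dB\in[\sH_+,\sH_-]$, let $\rho(\dB,F_+,K)$ be the set of those $z\in\dC$
for which $(\dB-zF_+)^{-1}$ exists on $\sH\cup\ran K$ and is continuous
from the norm of $\sH_-$ to that of $\sH$.

\begin{definition}\label{dsys}
The operators $\dD$, $F_+$, $K$ form an \emph{impedance system}, or
\emph{$\Delta_+$-system}, if $\dD$ is a self-adjoint bi-extension of $A$
and $\rho(\dD,F_+,K)$ is open. Its transfer function is
$K^*(\dD-zF_+)^{-1}K$.
\end{definition}

\begin{definition}\label{fsys}
An \emph{$F_+$-system} is an array
\begin{equation}\label{theta}
 \Theta=\begin{pmatrix}\dA&F_+&K&J\\
 \sH_+\subset\sH\subset\sH_-&&&\sE\end{pmatrix}
\end{equation}
with the following properties:
\begin{enumerate}
\item[(i)] $\dA$ is a correct $(*)$-extension of some $T\in\Omega_A$;
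\item[(ii)] $J=J^*=J^{-1}\in[\sE,\sE]$ and $\dA-\dA^*=2iKJK^*$;
\item[(iii)] $\rho(\dA,F_+,K)$ and $\rho(\dA_R,F_+,K)$, and hence their
intersection, are open;
\item[(iv)] complex conjugation maps $\rho(\dA,F_+,K)$ into
$\rho(\dA^*,F_+,K)$, and $\rho(\dA_R,F_+,K)$ into itself.
\end{enumerate}
It is a \emph{scattering} system if $J=I$. Its transfer function is
\[
 W_\Theta(z)=I-2iK^*(\dA-zF_+)^{-1}KJ,\qquad z\in\rho(\dA,F_+,K).
\]
\end{definition}

For bounded operators, the only one of these requirements that needs
attention is the orthogonality of $F_+$ in $\sH_+$. It is expressed by
condition (b) below.

\begin{definition}\label{adm}
Let $D=D^*\in[\sH,\sH]$, let $F$ be an orthogonal projection in $\sH$, and
let $K\in[\sE,\sH]$ be injective. The triple $(D,F,K)$ is called
\emph{admissible} if
\begin{enumerate}
\item[(a)] $D-zF$ has an inverse in $[\sH,\sH]$ for every $z\in\cmr$;
\item[(b)] $F$ commutes with $DPD$, where $P=I-K(K^*K)^{-1}K^*$ is the
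orthogonal projection onto $\ker K^*$.
\end{enumerate}
The class of all functions $K^*(D-zF)^{-1}K$, $z\in\cmr$, which arise from
admissible triples is denoted by $\sN$.
\end{definition}

\begin{proposition}\label{systems}
Let $(D,F,K)$ be admissible and let $A$ be the restriction of $D$ to
$\ker K^*$. In the rigged Hilbert space of $A$, the operators $\dD=D$,
$F_+=F$, $K$ form an impedance system, and the operators $\dA=D+iKK^*$,
$F_+=F$, $K$, $J=I$ form a scattering $F_+$-system. For
$\dB=\dD,\dA,\dA^*$, the set $\rho(\dB,F_+,K)$ consists of the points $z$
at which $\dB-zF$ is invertible in $[\sH,\sH]$.
\end{proposition}

\begin{proof}
One has $A^*=PD$. Hence $\sH_+$ is the space $\sH$ with the equivalent
inner product $((I+DPD)x,y)$, and by (b) the idempotent $F$ is
self-adjoint in $\sH_+$. The dual $\sH_-$ is again $\sH$ with an
equivalent norm, and adjoints with respect to the duality are the ordinary
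adjoints in $\sH$. This gives the description of $\rho(\dB,F_+,K)$. Since
invertibility is preserved by small perturbations and by taking adjoints,
these sets are open and have the required symmetry.

The operator $D$ is self-adjoint in $\sH$ and extends $A$, so it is a
self-adjoint bi-extension of $A$. Put $T=D+iKK^*$. Then $Tx=T^*x$ if and
only if $K^*x=0$, so that $T\cap T^*=A$. Since $\IM(T+iI)\ge I$, both
$T+iI$ and its adjoint are bounded below, and $-i$ is a regular point of
$T$. Thus $T\in\Omega_A$, and $\dA=T$ is a $(*)$-extension of $T$. It is
correct because $\dA_R=D$. Finally, $\dA-\dA^*=2iKK^*$.
\end{proof}

\begin{lemma}\label{wood}
Let $X$ be invertible in $[\sH,\sH]$, let $K\in[\sE,\sH]$,
$C\in[\sE,\sE]$, and put $M=K^*X^{-1}K$. Then $X+KCK^*$ is invertible in
$[\sH,\sH]$ if and only if $I+CM$ is invertible, and in this case
\[
 K^*(X+KCK^*)^{-1}K=M(I+CM)^{-1}.
\]
\end{lemma}

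\begin{proof}
With $a=K$ and $b=CK^*X^{-1}$ one has $X+KCK^*=(I+ab)X$ and $I+CM=I+ba$.
The first assertion follows from $(I+ab)^{-1}=I-a(I+ba)^{-1}b$ and the
same formula with $a$ and $b$ interchanged. The second follows from
$(X+KCK^*)X^{-1}K=K(I+CM)$.
\end{proof}

\section{Impedance realizations with bounded operators}

In this section it is shown that $\sN$ contains every Herglotz-Nevanlinna
function. Define a finite matrix measure $\sigma$ on
$\hR=\dR\cup\{\infty\}$ by $d\sigma(t)=(1+t^2)^{-1}d\Sigma(t)$ on $\dR$
and $\sigma(\{\infty\})=L$. Then \eqref{nev} reads
\begin{equation}\label{nev2}
 V(z)=Q+\int_{\hR}v_t(z)\,d\sigma(t),\qquad
 v_t(z)=\frac{1+tz}{t-z},\quad v_\infty(z)=z.
\end{equation}
Here $v_t(i)=i$ and $\IM v_t(z)/\IM z>0$. Call $V$ \emph{normalized} if
$V(i)=iN$ with $N$ positive definite, that is, if $Q=0$ and $\sigma(\hR)$
is invertible. These functions are realized first.

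For $t$ near $0$ it will be convenient to replace $v_t(z)$ by
$v_t(z)+t=(1+t^2)/(t-z)$. The next lemma shows that the resulting change
in the integral can be cancelled by a small correction away from $0$.

\begin{lemma}\label{comp}
There are $\delta\in(0,1)$ and a real Borel function $\psi$, vanishing
outside $[-1,1]$, such that
\[
 \psi(t)=1\ \text{ for }|t|\le\delta,\qquad
 |\psi(t)|\le\tfrac12\ \text{ for }|t|>\delta,\qquad
 \int_{[-1,1]}t\psi(t)\,d\sigma(t)=0.
\]
\end{lemma}

\begin{proof}
For Borel sets $S\subset[-1,1]$ put $\nu(S)=\int_St\,d\sigma(t)$. The real
span of the matrices $\nu(S)$ with $0\notin\overline S$ is
finite-dimensional; let $\nu(S_1),\dots,\nu(S_m)$, $m\ge0$,
$0\notin\overline{S_j}$, be a basis. The span is closed, so it contains
$\nu([-\delta,\delta])
=\lim_{\varepsilon\downarrow0}\nu(\{\varepsilon<|t|\le\delta\})$. Write
$\nu([-\delta,\delta])=\sum_jc_j(\delta)\nu(S_j)$. As $\delta\downarrow0$
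the left side tends to $0$, and hence so do the coordinates $c_j(\delta)$.
Choose $\delta$ so small that $\sum_j|c_j(\delta)|\le\frac12$ and
$[-\delta,\delta]$ meets no $S_j$, and take
$\psi=\mathbf 1_{[-\delta,\delta]}-\sum_jc_j(\delta)\mathbf 1_{S_j}$.
\end{proof}

\begin{proposition}\label{model}
Every normalized Herglotz-Nevanlinna function belongs to $\sN$.
\end{proposition}

\begin{proof}
Take $\delta$ and $\psi$ from Lemma~\ref{comp} and let
$f=\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)$. For
$|t|\le\delta$ put
\[
 d(t)=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad
 k(t)=\begin{pmatrix}0\\ \sqrt{1+t^2}\end{pmatrix}.
\]
For the remaining $t\in\hR$ put
\begin{equation}\label{block}
 d(t)=r\begin{pmatrix}-\alpha&\beta\\ \beta&\alpha\end{pmatrix},\qquad
 k(t)=\sqrt p\begin{pmatrix}\beta\\ \alpha\end{pmatrix},
\end{equation}
where $p=\beta=r=1$ and $\alpha=0$ at $t=\infty$, while for finite $t$
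\[
 p=1+t^2\psi(t),\qquad \alpha=\sqrt{\frac p{1+t^2}},\qquad
 \beta=\sqrt{1-\alpha^2},\qquad r=t\alpha .
\]
The properties of $\psi$ give $\frac12\le p\le\frac32$, $0\le\alpha<1$,
and $\delta^2/4\le r^2\le\frac32$. Thus $d=d^*$ and $k$ are bounded Borel
functions on $\hR$. In \eqref{block} one has $d^2=r^2I$ and
$dk=r\sqrt p\,(0,1)^\top$. Consequently, for all $t\in\hR$,
\begin{equation}\label{comm}
 fd^2=d^2f,\qquad fdk=dk.
\end{equation}

Fix $z\in\cmr$. For $|t|\le\delta$ the determinant of $d-zf$ is $t-z$. In
\eqref{block} it is $-r(r-\alpha z)=-r^2(1-z/t)$, and
$|1-z/t|=|z|\,|z^{-1}-t^{-1}|\ge|\IM z|/|z|$. Hence $(d(t)-zf)^{-1}$
exists and is bounded in $t$. Moreover,
\begin{equation}\label{kernel}
 k(t)^*(d(t)-zf)^{-1}k(t)=v_t(z)+t\psi(t),\qquad t\in\hR,
\end{equation}
where the last term is $0$ at $\infty$. Indeed, for $|t|\le\delta$ both
sides equal $(1+t^2)/(t-z)$. In \eqref{block}, by Cramer's rule, the left
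side is
\[
 p\,\frac{\beta^2(r\alpha-z)-2r\alpha\beta^2-r\alpha^3}{-r(r-\alpha z)}
 =p\,\frac{r\alpha+\beta^2z}{r(r-\alpha z)} .
\]
This equals $z$ at $t=\infty$, and for finite $t$ it equals
\[
 p\,\frac{\alpha^2(t-z)+z}{t\alpha^2(t-z)}
 =\frac{1+t^2\psi(t)}t+\frac{(1+t^2)z}{t(t-z)}=v_t(z)+t\psi(t).
\]

Now let $\mu=\tr\sigma$ and $\Phi=d\sigma/d\mu$, so that $0\le\Phi\le I$.
In $\sH=L^2(\mu;\dC^2\otimes\sE)$ let $D$ and $F$ be the operators of
multiplication by $d(t)\otimes I$ and $f\otimes I$, and let
\[
 (Ke)(t)=k(t)\otimes\Phi(t)^{1/2}e,\qquad e\in\sE .
\]
Then $D-zF$ is invertible in $[\sH,\sH]$, and \eqref{kernel} and
Lemma~\ref{comp} give
\[
 K^*(D-zF)^{-1}K=\int_{\hR}\bigl(v_t(z)+t\psi(t)\bigr)\,d\sigma(t)=V(z).
\]
As $V(i)$ is invertible, $K$ is injective. By \eqref{comm}, $F$ commutes
with $D^2$ and $FDK=DK$. Hence $F$ commutes with
$DPD=D^2-DK(K^*K)^{-1}(DK)^*$, and $(D,F,K)$ is admissible.
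\end{proof}

The normalization will be removed with the help of three elementary
properties of $\sN$.

\begin{lemma}\label{closure}
\begin{enumerate}
\item[(i)] Every constant function $Q=Q^*$ belongs to $\sN$.
\item[(ii)] If $V_1,V_2\in\sN$ act in $\sE_1,\sE_2$, then
$V_1\oplus V_2\in\sN$.
\item[(iii)] Let $V_0\in\sN$ and $C=C^*$. If $V_0(z)$ and $V(z)$ are
invertible and $V(z)^{-1}=V_0(z)^{-1}+C$ for all $z\in\cmr$, then
$V\in\sN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take $\sH=\sE\oplus\sE$,
$D=\left(\begin{smallmatrix}Q&I\\I&0\end{smallmatrix}\right)^{-1}$, $F=0$,
and $K=\left(\begin{smallmatrix}I\\0\end{smallmatrix}\right)$. For (ii)
take the orthogonal sum of the two triples. For (iii) let $(D_0,F,K)$ be
an admissible triple for $V_0$ and put $D=D_0+KCK^*$. Since $PK=0$, one
has $DPD=D_0PD_0$. Since $I+CV_0=V^{-1}V_0$ is invertible,
Lemma~\ref{wood} shows that $D-zF$ is invertible for $z\in\cmr$ and that
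$K^*(D-zF)^{-1}K=V_0(z)(I+CV_0(z))^{-1}=V(z)$.
\end{proof}

\begin{theorem}\label{impthm}
Every matrix-valued Herglotz-Nevanlinna function $V$ belongs to $\sN$. In
particular, there is an impedance system with
$\cmr\subset\rho(\dD,F_+,K)$ such that \eqref{imp} holds on $\cmr$.
\end{theorem}

\begin{proof}
All values of $\sigma$ lie between $0$ and $\sigma(\hR)$. So
\eqref{nev2} gives, with respect to
$\sE=\ran\sigma(\hR)\oplus\ker\sigma(\hR)$,
\begin{equation}\label{split}
 V(z)=Q+\bigl(U(z)\oplus0\bigr),\qquad U\text{ normalized}.
\end{equation}
The imaginary part of a normalized function is definite at each nonreal
point, so its values are invertible. If $V(z)e=0$, then
$\IM(V(z)e,e)=0$, whence $e\in\ker\sigma(\hR)$ and $Qe=0$. Thus
$\ker V(z)=\ker Q\cap\ker\sigma(\hR)$ for every $z\in\cmr$. This subspace
reduces $V(z)$, because $V(z)^*=V(\bar z)$. By Lemma~\ref{closure}(i),
(ii) it can be split off, and one may assume that $V(z)$ is invertible on
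$\cmr$.

The identity $\IM(-V^{-1})=(V^{-1})^*(\IM V)V^{-1}$ now shows that
$-V^{-1}$ is a Herglotz-Nevanlinna function. Applied to it, \eqref{split}
gives
\[
 -V(z)^{-1}=Q_1+\bigl(U_1(z)\oplus0\bigr),\qquad
 Q_1=Q_1^*,\quad U_1\text{ normalized}.
\]
The function $-U_1^{-1}$ is also a Herglotz-Nevanlinna function, and it is
normalized since $-(iN)^{-1}=iN^{-1}$. Hence $V_0=(-U_1^{-1})\oplus I$
belongs to $\sN$ by Proposition~\ref{model} and Lemma~\ref{closure}(i),
(ii). The difference $V^{-1}-V_0^{-1}=-Q_1-(0\oplus I)$ is constant and
self-adjoint, so $V\in\sN$ by Lemma~\ref{closure}(iii). The last assertion
follows from Proposition~\ref{systems}.
\end{proof}

\begin{remark}
If $L$ is invertible, then $\IM V(z)$ is definite and nothing has to be
split off. The proof then consists of applying Proposition~\ref{model} and
Lemma~\ref{closure}(iii) to $V_0=(V^{-1}-C)^{-1}$, where
$C=\RE\,(V(i)^{-1})$.
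\end{remark}

\section{Realization by scattering $F_+$-systems}

The principal result follows from one more application of
Lemma~\ref{wood}. It contains Theorems 4.1 and 4.2 of \cite{BHST}.

\begin{theorem}\label{main}
Let $V$ be a matrix-valued Herglotz-Nevanlinna function \eqref{nev}, with
arbitrary $L\ge0$. Then there is a scattering $F_+$-system $\Theta$ of the
form \eqref{theta}, whose main operator $\dA$ is bounded in $\sH$, such
that:
\begin{enumerate}
\item[(i)] $\cmr\subset\rho(\dA_R,F_+,K)$ and
$V(z)=K^*(\dA_R-zF_+)^{-1}K$ on $\cmr$;
\item[(ii)] a nonreal point $z$ belongs to $\rho(\dA,F_+,K)$ if and only
if $I+iV(z)$ is invertible; this is so throughout $\dC_-$ and, when $L$ is
invertible, also in $\dC_+$ outside a discrete set;
\item[(iii)] at each such point $W_\Theta(z)+I$ is invertible and
\[
 V(z)=i[W_\Theta(z)+I]^{-1}[W_\Theta(z)-I].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
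Theorem~\ref{impthm} provides an admissible triple $(D,F,K)$ for $V$. Let
$\Theta$ be the scattering system of Proposition~\ref{systems}. Then (i)
holds since $\dA_R=D$. Lemma~\ref{wood} with $X=D-zF$ and $C=iI$ gives the
equivalence in (ii), together with
\[
 W_\Theta(z)-I=-2iV(z)(I+iV(z))^{-1},\qquad
 W_\Theta(z)+I=2(I+iV(z))^{-1}.
\]
This proves (iii). For $z\in\dC_-$ the matrix $I+iV(z)$ has real part
$I-\IM V(z)\ge I$ and is therefore invertible. Finally, dominated
convergence in \eqref{nev2} gives $y^{-1}(I+iV(iy))\to-L$ as
$y\to+\infty$. So for invertible $L$ the holomorphic function
$\det(I+iV(z))$ does not vanish identically in $\dC_+$.
\end{proof}

\begin{remark}
No realization can give \eqref{scat} at further nonreal points, since
\eqref{scat} implies $I+iV(z)=2[W_\Theta(z)+I]^{-1}$.
\end{remark}

\section{Examples}

Two examples illustrate the two steps of the construction.

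\subsection*{Example 1}
Let $V$ be normalized and let $\sigma$ be invariant under $t\mapsto-t$.
Then one can take $\delta=\frac12$ and
$\psi=\mathbf 1_{[-\delta,\delta]}$, and for $\frac12<|t|<\infty$ the
blocks \eqref{block} are
\begin{equation}\label{simple}
 d(t)=\frac t{1+t^2}\begin{pmatrix}-1&|t|\\|t|&1\end{pmatrix},\qquad
 k(t)=\frac1{\sqrt{1+t^2}}\begin{pmatrix}|t|\\1\end{pmatrix}.
\end{equation}
This applies to
\[
 V(z)=z\begin{pmatrix}1&0\\0&0\end{pmatrix}
      +\tan z\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
The operator $D$ is block diagonal, with one block for each pole
$(n+\frac12)\pi$ and one for $\infty$, and $\|D\|=1$. Here $L$ is neither
zero nor invertible and $d\Sigma$ has unbounded support, so the hypotheses
of the scattering realization theorems in \cite{BHST} and \cite{HST3} are
not met.

\subsection*{Example 2}
Let $V(z)=1+z$. Then $C=\RE\,(V(i)^{-1})=\frac12$ and
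$V_0(z)=2(1+z)/(1-z)=2v_1(z)$. The measure of $V_0$ is a mass $2$ at
$t=1$, so $\sH$ can be identified with $\dC^2$, and \eqref{simple} gives
\[
 K=\begin{pmatrix}1\\1\end{pmatrix},\quad
 F=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
 D=\frac12\begin{pmatrix}-1&1\\1&1\end{pmatrix}+\frac12KK^*
  =\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
Indeed $K^*(D-zF)^{-1}K=1+z$, and $F$ is orthogonal for the norm
$\|x\|_+^2=\frac32|x_1|^2+|x_2|^2$. The scattering system has
\[
 \dA=\begin{pmatrix}i&1+i\\1+i&1+i\end{pmatrix},\qquad
 W_\Theta(z)=\frac{1-i-iz}{1+i+iz}.
\]

\end{document}
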